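\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{frontmatter}

\title{Optimal remainder terms for singular Trudinger-Moser inequalities and their extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zhu (J. Funct. Anal. 2017) showed that the planar singular Trudinger-Moser inequality remains true, and has extremal functions, when a multiple of $\|u\|_2^2$ is subtracted from the Dirichlet energy. We determine, in every dimension $n\geq2$, all seminorms that can take the place of the $L^2$-norm: they are those which stay bounded on the truncations of $\log(1/|x|)$. For compact seminorms the inequality then holds up to the first eigenvalue. For general ones it holds up to an explicit fraction of that eigenvalue, and the fraction is optimal. The endpoint remainders $\exp L$, $\BMO$ and weak $L^n$ of the gradient are allowed up to the first eigenvalue. For compact seminorms, extremal functions exist if a modulus of the seminorm at the origin is $o(1/\log(1/r))$, and may fail to exist if it is only $O(1/\log(1/r))$.
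\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $n\geq2$, let $\Omega\subset\mathbb{R}^n$ be a bounded open set containing the origin, and let $\sigma$ be the area of the unit sphere. For $0\leq\beta<1$ put
$$n'=\frac n{n-1},\qquad \alpha_n=n\sigma^{1/(n-1)},\qquad \gamma=\alpha_n(1-\beta).$$
The inequality
\begin{equation}\label{TM}
\sup_{u\in W_0^{1,n}(\Omega),\ \|\nabla u\|_n\leq1}\int_\Omega\frac{e^{\gamma|u|^{n'}}}{|x|^{n\beta}}dx<+\infty
\end{equation}
is due to Trudinger and Moser \cite{Tr,Mo} for $\beta=0$, and to Adimurthi and Sandeep \cite{AS} for $\beta>0$. The exponent $\gamma$ cannot be increased. Extremal functions were found in \cite{CC,Fl,Lin} for $\beta=0$ and in \cite{CR,CRN,IM} for $\beta>0$.

Adimurthi and Druet \cite{AD} discovered that the planar inequality leaves room for an $L^2$-term. Tintarev \cite{Ti} put such improvements in the form of a weaker constraint $\|\nabla u\|_2^2-\psi(u)\leq1$, and Yang \cite{Ya} obtained extremals for $\psi(u)=\alpha\|u\|_2^2$. The singular case was treated by Yang and Zhu \cite{YZ}. For a smooth planar domain, $0<\beta<1$ and $\alpha<\lambda_1(\Omega)$, they proved that
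\begin{equation}\label{YZ}
\sup_{u\in W_0^{1,2}(\Omega),\ \|\nabla u\|_2^2-\alpha\|u\|_2^2\leq1}\int_\Omega\frac{e^{4\pi(1-\beta)u^2}}{|x|^{2\beta}}dx
\end{equation}
is finite and attained. They also allowed $\alpha<\lambda_{\ell+1}(\Omega)$ on the orthogonal complement $E_\ell^\perp$ of the first $\ell$ eigenspaces.

Other remainders have been studied one at a time. For $L^p$-norms in the plane see \cite{LY,Ti,IM}. Nguyen \cite{N1,N2} passed to dimension $n$, and Guo and Liu \cite{GL} proved the singular inequality with an $L^p$-remainder, together with extremals, for anisotropic energies in dimension $n$. Hardy potentials appear in \cite{WY,Ho,N3}, and a fourth order version in \cite{WZ}. For the unweighted planar inequality, Adimurthi conjectured that every weakly continuous $\psi$ with $\psi(u)<\|\nabla u\|_2^2$ for $u\neq0$ can be subtracted; see \cite[Section 1]{Ti}.

Our first aim is to find all seminorms that can be subtracted in the singular inequality. The second is to decide when extremals persist. Let $N$ be a continuous seminorm on $W_0^{1,n}(\Omega)$, and let
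\begin{equation}\label{V}
V=\Big\{u\in W_0^{1,n}(\Omega):\int_\Omega u\psi_i\,dx=0,\ 1\leq i\leq m\Big\},
\end{equation}
where $m\geq0$ and the $\psi_i$ are linearly independent in $L^p(\Omega)$ for some $p>1$. Both $W_0^{1,n}(\Omega)$ and $E_\ell^\perp$ are of this form. Set
$$Q(u)=\|\nabla u\|_n^n-\alpha N(u)^n,\qquad \lambda=\inf_{u\in V,\ N(u)=1}\|\nabla u\|_n^n,\qquad
\Lambda_\alpha=\sup_{u\in V,\ Q(u)\leq1}\int_\Omega\frac{e^{\gamma|u|^{n'}}}{|x|^{n\beta}}dx.$$
We call $N$ {\it compact} if $N(u_k)\to0$ whenever $u_k\rightharpoonup0$. Let $\B_r$ be the ball of radius $r$ about $0$, and
$$\ell_{a,r}(x)=\log^+\frac r{\max\{|x|,a\}},\qquad 0<a<r.$$
We call $N$ {\it admissible} if $\sup_{0<a<r}N(\ell_{a,r})<+\infty$ for one, hence every, $r$ with $\overline{\B}_r\subset\Omega$. Functions are always extended by zero, and $\BMO$ means $\BMO(\mathbb{R}^n)$. Finally put
$$c_n=\inf_{x\in\mathbb{R}\setminus\{0\}}\frac{|1+x|^n-1-nx}{|x|^n}>0,\qquad \kappa=\min\{c_n,\,1-(1-\beta)^{n-1}\}.$$
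In the plane, $c_2=1$ and $\kappa=\beta$.

\begin{theorem}\label{T1}
Let $\Omega\subset\mathbb{R}^n$ be a bounded open set with $0\in\Omega$, let $0<\beta<1$, let $V$ be as in \eqref{V}, and let $N$ be a continuous seminorm on $W_0^{1,n}(\Omega)$.

$(i)$ If $N$ is not admissible, then $\Lambda_\alpha=+\infty$ for every $\alpha>0$.

$(ii)$ If $N$ is admissible, then $\Lambda_\alpha<+\infty$ for every $\alpha<\kappa\lambda$. The constant $\kappa$ is optimal: for $V=W_0^{1,n}(\Omega)$ there is an admissible $N\not\equiv0$ with $\Lambda_\alpha=+\infty$ for every $\alpha>\kappa\lambda$.

$(iii)$ Suppose that $N$ is admissible and that for every $\ep>0$ there is $C_\ep$ with
\begin{equation}\label{W}
N(u)\leq\ep\|\nabla u\|_n+C_\ep\|u\|_{\BMO},\qquad\forall u\in W_0^{1,n}(\Omega).
\end{equation}
Then $\Lambda_\alpha<+\infty$ for every $\alpha<\lambda$.

$(iv)$ If $N$ is compact and $\alpha>0$, then $\Lambda_\alpha<+\infty$ if and only if $N$ is admissible and $\alpha<\lambda$.
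\end{theorem}

For instance, $N=\|\cdot\|_{\BMO}$, which is not compact, may be subtracted for all $\alpha<\lambda$. By the Fatou property, the norm of a rearrangement invariant Banach function space $X\supset W_0^{1,n}(\Omega)$ is admissible exactly when $\exp L\subset X$. So the strongest rearrangement invariant norm that can replace $\|u\|_2$ in \eqref{YZ} is, up to equivalence,
$$\|u\|_{\exp L}=\inf\Big\{l>0:\int_\Omega e^{|u|/l}dx\leq2|\Omega|\Big\}.$$
Part $(i)$ is also true for $\beta=0$. Applied to the compact norms of $\exp L^q$, $1<q<2$, it shows that Adimurthi's conjecture needs a further hypothesis. Part $(iv)$ identifies that hypothesis for seminorms in the singular case.

The existence of extremals depends on the nondecreasing function
$$\omega(r)=\sup\big\{N(u):u\in W_0^{1,n}(\B_r),\ \|\nabla u\|_n\leq1\big\}+\sup_{0<a<a'\leq r}N(\ell_{a,a'}),$$
which is finite precisely when $N$ is admissible.

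\begin{theorem}\label{T2}
Let $\Omega$, $\beta$ and $V$ be as in Theorem \ref{T1}. Then $\Lambda_\alpha$ is attained by some $u_0\in V$ with $Q(u_0)=1$ in each of the following cases.

$(i)$ $N$ is compact, $\alpha<\lambda$, and
\begin{equation}\label{rate}
\liminf_{r\to0}\,\omega(r)\log\frac1r=0.
\end{equation}

$(ii)$ $N=\|\cdot\|_{\exp L}$, $V=W_0^{1,n}(\Omega)$ and $0\leq\alpha<\lambda$.

\noindent The same holds if $\gamma$ is replaced by any smaller positive number.
\end{theorem}

If $N(u)=(\int_\Omega\rho|u|^pdx)^{1/p}$ with $1\leq p<\infty$ and $0\leq\rho\in L^q(\Omega)$, $q>1$, then $N$ is compact and $\omega(r)=O(r^c)$ for some $c>0$. Thus the finiteness and attainment statements of all four theorems of \cite{YZ} are special cases, and no regularity of $\partial\Omega$ is needed.

One may also subtract a norm of the gradient. By Theorem \ref{T1}$(i)$, no Lorentz norm $\|\nabla u\|_{L^{n,q}}$ with $n\leq q<\infty$ is allowed. The endpoint $q=\infty$ is allowed. Write $\|f\|_{n,\infty}=\sup_E|E|^{-1/n'}\int_E|f|dx$, so that $\|f\|_{n,\infty}\leq\|f\|_n$. The next inequality is dilation invariant and includes $\beta=0$.

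\begin{theorem}\label{T3}
Let $0\leq\beta<1$ and $\alpha<1$. For every open set $\Omega\subset\mathbb{R}^n$ of finite positive measure,
$$\sup_{u\in W_0^{1,n}(\Omega),\ \|\nabla u\|_n^n-\alpha\|\nabla u\|_{n,\infty}^n\leq1}\int_\Omega\frac{e^{\gamma|u|^{n'}}}{|x|^{n\beta}}dx\leq C(n,\alpha,\beta)|\Omega|^{1-\beta}.$$
For $\alpha\geq1$ the supremum is infinite.
\end{theorem}

Our last result shows that the rate in \eqref{rate} is sharp, already in the setting of \cite{YZ}. Here $u^*$ is the Schwarz symmetrization of $|u|$.

\begin{theorem}\label{T4}
Let $n=2$, $\Omega=\B_1$, $V=W_0^{1,2}(\B_1)$ and $0<\beta<1$. Let $h\geq0$ be radial and nonincreasing with $0<\int_{\B_1}h\log(1/|x|)dx<+\infty$. Then $N(u)=\int_{\B_1}hu^*dx$ is a compact admissible norm, and $\Lambda_\alpha$ is attained for every $\alpha<\lambda$ if and only if
\begin{equation}\label{rateh}
\liminf_{r\to0}\Big(\log\frac1r\Big)\int_{\B_r}h(x)\log\frac r{|x|}dx=0.
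\end{equation}
This condition is equivalent to \eqref{rate}. If it fails, then $\Lambda_\alpha$ is finite and not attained for all $\alpha<\lambda$ close to $\lambda$.
\end{theorem}

For $h=|x|^{-2}(p+\log(1/|x|))^{-p}$ with $p>2$, extremals therefore exist in the whole range exactly when $p>3$. Nonexistence near the first eigenvalue was found by Mancini and Thizy \cite{MT} for the Adimurthi-Druet functional, where the $L^2$-norm sits in the exponent.

Two questions about noncompact seminorms are not settled here. We do not decide whether extremals exist for them, in particular for $\BMO$ and in Theorem \ref{T3}. Nor do we decide finiteness at the threshold value of $\alpha$ in general; the Hardy inequalities of \cite{WY,Ho,N3} are not consequences of Theorem \ref{T1}.

A general seminorm gives no usable Euler-Lagrange equation, so the blow-up analysis of \cite{YZ} is not available. We work instead with the deficit in the sharp estimate for one level set. The main point is that, for $\beta>0$, this deficit controls the distance to a truncated logarithm centered at the origin, with the best constant (Lemma \ref{stab}). The levels are then summed as in the Adams-Garsia lemma \cite{Ad}. For extremals we keep the scheme of Carleson and Chang \cite{CC}, also followed in \cite{YZ}: bound the concentration level, then exceed it. As in \cite{IM}, the bound comes from an inequality of Onofri type.

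Section 2 contains the proofs of Theorems \ref{T1} and \ref{T2}, and Section 3 those of Theorems \ref{T3} and \ref{T4}. We pass to subsequences freely. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

After a dilation we may assume $\Omega\subset\B:=\B_1$. We write
$$\|u\|=\|\nabla u\|_n,\qquad d\mu=|x|^{-n\beta}dx,\qquad\mu_0=\mu(\B),\qquad b=\frac\gamma{n-1},$$
$$F(u)=\int_\B(e^{\gamma|u|^{n'}}-1)d\mu,\qquad F^*=\sup_{u\in V,\ Q(u)\leq1}F(u)=\Lambda_\alpha-\mu(\Omega).$$

\subsection{The deficit}

Let $G(x)=\sigma^{-1/(n-1)}\log^+(1/|x|)$ and $G_s=\min\{G,s\}$ for $s\geq0$. Then $\{G>s\}=\B_{r_s}$ with $r_s=e^{-\alpha_ns/n}$, and $\mu(\B_{r_s})=\mu_0e^{-\gamma s}$. A radial function $w(G)$ has $\|w(G)\|^n=\int_0^\infty|w'|^nds$.

For $v\in W_0^{1,n}(\B)$, let $v^\#$ be the nondecreasing function on $[0,\infty)$ such that $v^\#(G)$ and $|v|$ are equimeasurable on $(\B,\mu)$. It is locally absolutely continuous, $v^\#(0)=0$, and for Borel $\Phi\geq0$,
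\begin{equation}\label{PS}
\int_\B\Phi(|v|)d\mu=\gamma\mu_0\int_0^\infty\Phi(v^\#(s))e^{-\gamma s}ds,\qquad\int_0^\infty|(v^\#)'|^nds\leq\|v\|^n.
\end{equation}
Indeed, following \cite{AS,LL}, put $y=|x|^{-\beta}x$ and $\tilde v(y)=v(x)$. Then $dy=(1-\beta)d\mu$ and $\|\tilde v\|^n\leq(1-\beta)^{1-n}\|v\|^n$, with equality for radial $v$. It remains to apply the P\'olya-Szeg\H{o} inequality to $\tilde v$.

For vectors or scalars $p,\xi$, put $\cB(p,\xi)=|p+\xi|^n-|p|^n-n|p|^{n-2}p\cdot\xi$. We shall use
\begin{equation}\label{Breg}
\cB(p,\xi)\asymp|p|^{n-2}|\xi|^2+|\xi|^n,\qquad\cB(p,\xi)\geq(1-\ep)|\xi|^n-C_\ep|p|^n,\qquad\cB(p,\xi)\geq c_n|\xi|^n.
\end{equation}
The first two follow from Taylor's formula and Young's inequality. The third (compare \cite{FS}) is clear if $n=2$ or if $p$ and $\xi$ are collinear. Otherwise fix $|p|$, $|\xi|$ and minimize in $p\cdot\xi$. At an interior minimum $|p+\xi|=|p|$, so that $\cB=\frac n2|p|^{n-2}|\xi|^2\geq n2^{1-n}|\xi|^n$. The choice $x=-2$ shows that $n2^{1-n}\geq c_n$.

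Define the {\it deficit} of $v$ at $s\geq0$ by
$$D(v,s)=\|v\|^n+(n-1)s-nv^\#(s).$$
With $w=v^\#$, \eqref{PS} and \eqref{Breg} give
\begin{equation}\label{D1}
D(v,s)\geq\int_0^\infty\cB(1_{[0,s]},w'-1_{[0,s]})\geq c_n\int_0^\infty|w'-1_{[0,s]}|^n\geq0.
\end{equation}
For $z\in W_0^{1,n}(\B)$ let $\bar z(t)$ be the mean of $z$ on $\partial\B_{r_t}$. In polar coordinates one finds $\int|\nabla G_t|^{n-2}\nabla G_t\cdot\nabla z\,dx=\bar z(t)$. Hence $|\bar z(t)|\leq t^{1/n'}\|z\|$ and
\begin{equation}\label{expand}
\|G_t+z\|^n=t+n\bar z(t)+R_t(z),\qquad R_t(z):=\int_\B\cB(\nabla G_t,\nabla z)dx.
\end{equation}

To handle the constraints defining $V$, choose $\phi_j\in C_0^\infty(\Omega\setminus\{0\})$ with $\int\psi_i\phi_j\,dx=\delta_{ij}$. Then $Pu=u-\sum_i(\int u\psi_i\,dx)\phi_i$ belongs to $V$, so that
\begin{equation}\label{proj}
N(u)\leq\lambda^{-1/n}\|u\|+C\sum_i\Big|\int_\Omega u\psi_i\,dx\Big|,\qquad\forall u\in W_0^{1,n}(\Omega).
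\end{equation}
Fix an integer $t_0$ such that $\overline{\B}_{r_{t_0}}$ lies in $\Omega$ and misses the supports of the $\phi_j$. Put $M_t=(G_t-t_0)^+\in W_0^{1,n}(\Omega)$. Then $\|G_t-M_t\|^n\leq t_0$, and the $M_t$ are bounded in $\BMO$ and in every $L^q$, $q<\infty$. Admissibility means that $\sup_tN(M_t)<+\infty$.

\subsection{Reduction to a bound for the remainder}

\begin{proposition}\label{sum}
Suppose that for some $0\leq\theta<1$ and $C_0$,
\begin{equation}\label{key}
\alpha N(v)^n\leq\theta D(v,s)+C_0,\qquad\forall v\in V,\ s\geq0.
\end{equation}
Let $u\in V$ satisfy $Q(u)\leq1$, and put $d(s)=s-u^\#(s)^{n'}$. Then for all $s,t,a>0$,
\begin{gather}
\|u\|\leq C,\qquad d(s)\geq-C,\qquad D(s^{1/n}u,s)\leq C(1+d^+(s)),\label{s1}\\
\frac{|s-t|}{\max\{s,t\}}\leq C\Big(\frac{1+d^+(s)}s+\frac{1+d^+(t)}t\Big),\label{s2}\\
\int_0^\infty e^{-ad(s)}ds\leq C_a.\label{s3}
\end{gather}
The constants depend only on $n$, $\theta$, $C_0$ and $a$. In particular $\Lambda_\alpha<+\infty$.
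\end{proposition}

\begin{proof}
Taking $s=0$ in \eqref{key} gives $(1-\theta)\|u\|^n\leq1+C_0$. Put $w=u^\#$ and $x=s^{-1/n'}w(s)$, so that $0\leq x\leq\|u\|\leq C$. Since $Q(u)\leq1$,
$$D(s^{1/n}u,s)\leq ns(1-x)+\alpha N(s^{1/n}u)^n.$$
By \eqref{key} we get $0\leq(1-\theta)D(s^{1/n}u,s)\leq ns(1-x)+C_0$. Now $d(s)=s(1-x^{n'})$, and $(1-x^{n'})/(1-x)$ lies between $1$ and $C$. This proves \eqref{s1}.

Let $s<t$. By \eqref{D1} and \eqref{s1},
$$\int_s^t|w'|^n\leq C\frac{1+d^+(s)}s,\qquad\int_s^t|w'-t^{-1/n}|^n\leq C\frac{1+d^+(t)}t.$$
The triangle inequality in $L^n(s,t)$ gives \eqref{s2}. Multiplying \eqref{s2} by $\min\{s,t\}$, we obtain
\begin{equation}\label{s4}
\min\{s,t,|s-t|\}\leq C(1+d^+(s)+d^+(t)).
\end{equation}
So for $j\geq1$ the set $\{d\leq j\}$ is covered by two intervals of length $Cj$. Together with $d\geq-C$ this gives \eqref{s3}. The last assertion follows from \eqref{PS} and \eqref{s3} with $a=\gamma$.
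\end{proof}

There is a near converse.

\begin{lemma}\label{nec}
If $\Lambda_\alpha<+\infty$, then $\alpha N(v)^n\leq D(v,s)+C$ for all $v\in V$ and $s\geq0$.
\end{lemma}

\begin{proof}
Let $v\neq0$. Then $Q(v)>0$, since otherwise all multiples of $v$ would satisfy the constraint. For $u=v/Q(v)^{1/n}$, Young's inequality gives $\gamma|u|^{n'}\geq nb|v|-bQ(v)$. Integrating over $\{|v|\geq v^\#(s)\}$, we get
$$F^*+\mu_0\geq\mu_0e^{-\gamma s+nbv^\#(s)-bQ(v)}=\mu_0e^{b(\alpha N(v)^n-D(v,s))}.\qedhere$$
\end{proof}

\subsection{Two decompositions}

The first decomposition uses $\beta>0$ in an essential way.

\begin{lemma}\label{stab}
Let $0<\kappa'<\kappa$. There is $C$ such that for every $v\in W_0^{1,n}(\B)$ and $s\geq0$ one can find a sign and $t\geq0$ with
$$\kappa'\|\pm v-G_t\|^n\leq D(v,s)+C,\qquad|t-s|\leq C(1+D(v,s)).$$
\end{lemma}

\begin{proof}
We first record an estimate of Cherrier's type \cite{Ch}. Suppose that $f\in W^{1,n}(\B_{2r})$ has mean zero on $\partial\B_r$ and that $E\subset\B_r$ has positive measure. Then for every $\ep>0$,
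\begin{equation}\label{local}
\operatorname*{ess\,inf}_Ef\leq\|\nabla f\|_{L^n(\B_{2r})}\Big[(1+\ep)\Big(\frac1{\alpha_n}\log\frac{|\B_{2r}|}{|E|}\Big)^{1/n'}+C_\ep\Big].
\end{equation}
To see this, scale so that $2r=1$ and $\|\nabla f\|_{L^n(\B)}=1$. Then $\|f\|_{2n}\leq C$, so $\|(f-K)^+\|_n\leq C/K$ for $K>0$. Take $\eta\in C_0^\infty(\B)$ with $0\leq\eta\leq1$ and $\eta=1$ on $\B_{1/2}$. The function $\tilde f=\eta(f-K)^+$ has $\|\tilde f\|\leq1+C/K$. Now \eqref{PS} with $\beta=0$ gives $\tilde f^\#(\tau)\leq\tau^{1/n'}\|\tilde f\|$, and \eqref{local} follows for large $K$.

Put $T=v^\#(s)$, so that $\mu(\{|v|\geq T\}\cap\B)\geq\mu_0e^{-\gamma s}$. Let $s_1$ be the least integer with $e^{-\gamma s_1}\leq e^{-\gamma s}/2$. The part of this set outside $\B_{r_{s_1}}$ has measure at least $\mu_0e^{-\gamma s}/2$. Since $\sum j^{-2}<2$, there are a sign, say $+$, and an integer $0\leq t<s_1$ such that, with $j=s_1-t$,
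$$E=\{v\geq T\}\cap\{t<G<t+1\}\quad\text{satisfies}\quad\mu(E)\geq\frac{\mu_0e^{-\gamma s}}{8j^2}.$$
Note that $j-C\leq s-t\leq j$. On $E$ the weight is at most $Cr_t^{-n\beta}$, so
$$|E|/|\B_{2r_t}|\geq c\,e^{\gamma t}\mu(E)\geq c\,e^{-\gamma j}j^{-2}.$$
Let $z=v-G_t$ and $\cE=\int_{\B_{2r_t}}|\nabla z|^ndx$. We have $z\geq T-t$ on $E$. Applying \eqref{local} to $z-\bar z(t)$, we find for every $\ep>0$
$$T-t-\bar z(t)\leq\cE^{1/n}\big((1-\beta+\ep)j+C_\ep\big)^{1/n'}.$$
Take $\ep<\beta/2$ and put $q=1-\beta+2\ep<1$. By Young's inequality,
$$n(T-t-\bar z(t))\leq q^{n-1}\cE+\frac{n-1}q\big((q-\ep)j+C_\ep\big).$$
In view of \eqref{expand}, it follows that
$$D(v,s)=R_t(z)+(n-1)(s-t)-n(T-t-\bar z(t))\geq R_t(z)-q^{n-1}\cE+\ep j-C_\ep.$$
Since $\int_{\B_{2r_t}}|\nabla G_t|^ndx\leq C$, \eqref{Breg} gives
$$R_t(z)\geq(1-\ep)\cE-C_\ep+c_n(\|z\|^n-\cE).$$
Therefore
$$D(v,s)+C_\ep\geq\min\{c_n,1-\ep-q^{n-1}\}\|z\|^n+\ep j.$$
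For small $\ep$ the minimum exceeds $\kappa'$, and both assertions follow.
\end{proof}

The second decomposition removes the levels of $v$ that carry too much energy. The passage from truncation estimates to $\BMO$ is familiar from equations with measure data \cite{DHM}.

\begin{lemma}\label{split}
Let $K>n$. Every $v\in W_0^{1,n}(\Omega)$ can be written as $v=g+h$ with $g,h\in W_0^{1,n}(\Omega)$ and
$$\|g\|_{\BMO}\leq C_K,\qquad(1-n/K)\|h\|^n\leq D(v,s),\quad\forall s\geq0.$$
\end{lemma}

\begin{proof}
The gradient of $v$ vanishes almost everywhere on the preimage of a null set. So the measure $I\mapsto\int_{\{|v|\in I\}}|\nabla v|^ndx$ on $(0,\infty)$ has a Borel density $\rho$. Let $\Sigma=\{\rho>K\}$, and let $\Phi$ be the odd Lipschitz function with $\Phi(a)=|(0,a)\setminus\Sigma|$ for $a>0$. Put $g=\Phi(v)$ and $h=v-g$. By the chain rule, $\nabla h=1_\Sigma(|v|)\nabla v$. Hence
$$\|g\|^n=\|v\|^n-\|h\|^n,\qquad\|h\|^n\geq K|\Sigma|,\qquad g^\#=\Phi(v^\#)\geq v^\#-|\Sigma|.$$
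Applying \eqref{D1} to $g$, we obtain
$$0\leq D(g,s)\leq D(v,s)-\|h\|^n+n|\Sigma|\leq D(v,s)-(1-n/K)\|h\|^n.$$

By construction, $\int_{\{a<g<a'\}}|\nabla g|^ndx\leq K(a'-a)$ whenever $a<a'$. Let $B$ be any ball and $a$ a median of $g$ on $B$. The truncation $f$ of $g-a$ at the heights $\pm k$ has median zero on $B$ and $\int_B|\nabla f|^ndx\leq2Kk$. The Sobolev-Poincar\'e inequality gives $\int_B|f|^{2n}dx\leq C(Kk)^2|B|$. Thus
$$|\{x\in B:|g-a|\geq k\}|\leq CK^2k^{2-2n}|B|.$$
Integration over $k\geq1$ yields $\int_B|g-a|dx\leq C_K|B|$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T1}}

$(i)$ For $t>t_0$ let $v=PM_t$. Then $\|v\|^n=t+O(1)$, $v=t-t_0$ on $\B_{r_t}$, and $N(v)=N(M_t)+O(1)$. In particular $D(v,t)\leq C$. If $\alpha>0$ and $\Lambda_\alpha<+\infty$, Lemma \ref{nec} shows that $N(M_t)$ is bounded. This argument does not use $\beta>0$.

In $(ii)$ and $(iii)$ we prove finiteness by verifying \eqref{key}, which is trivial for $\alpha\leq0$. Let $v\in V$, $s\geq0$ and $D=D(v,s)$. By Lemma \ref{stab}, after changing the sign of $v$ if necessary,
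\begin{equation}\label{vM}
v=M_t+\zeta,\qquad\zeta\in W_0^{1,n}(\Omega),\qquad\|\zeta\|\leq(D/\kappa')^{1/n}+C.
\end{equation}

$(ii)$ The integrals $\int\zeta\psi_i\,dx=-\int M_t\psi_i\,dx$ are bounded. By admissibility and \eqref{proj},
$$N(v)\leq(\kappa'\lambda)^{-1/n}D^{1/n}+C.$$
This gives \eqref{key} when $\alpha<\kappa'\lambda$, and $\kappa'<\kappa$ is arbitrary.

For optimality we give one example for each of the two numbers defining $\kappa$. First let $U$ be a ball with $\overline U\subset\Omega\setminus\{0\}$, and let $N(u)=\|\nabla u\|_{L^n(U)}$. This seminorm is admissible and $\lambda=1$. On $W_0^{1,n}(U)$ we have $Q(u)=(1-\alpha)\|u\|^n$. The sharpness of Moser's constant $\alpha_n$ on $U$ shows that $\Lambda_\alpha=+\infty$ when $1-\alpha<(1-\beta)^{n-1}$.

Next let
$$N(u)^n=\sum_{j\geq t_0}\min_{a\in\mathbb{R}}\int_j^{j+1}|\bar u'(s)-a|^nds.$$
Then $N(M_t)\leq1$, and $N(u)\leq\|u\|$ by Jensen's inequality. So $N$ is admissible and $\lambda\geq1$. Given $\alpha>c_n$, choose $x\in\mathbb{R}$ with $\cB(1,x)<\alpha|x|^n$. Let $v=w(G)$, where $w(0)=0$,
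$$w'=1+x\ \text{ on }(j,j+\delta),\qquad w'=1\ \text{ on }(j+\delta,j+1),\qquad t_0\leq j<t_0+k,$$
and $w'=0$ elsewhere. A direct computation gives
$$D(v,t_0+k)\leq k\delta\,\cB(1,x)+(n-1)t_0,\qquad N(v)^n=k\delta|x|^n(1+o_\delta(1)).$$
Fix a small $\delta>0$ and let $k\to\infty$. By Lemma \ref{nec}, $\Lambda_\alpha=+\infty$.

$(iii)$ Fix $\kappa'$, take $K\geq2n$, and write $v=g+h$ as in Lemma \ref{split}. By \eqref{vM}, the function $g-M_t=\zeta-h$ satisfies
$$\|g-M_t\|\leq C(1+D^{1/n}),\qquad\|g-M_t\|_{\BMO}\leq C_K,$$
where $C$ does not depend on $K$. Admissibility and \eqref{W} give $N(g)\leq C\ep D^{1/n}+C_{\ep,K}$. Since $g$ vanishes outside $\B$, the John-Nirenberg inequality bounds $\int h\psi_i\,dx=-\int g\psi_i\,dx$ by $C_K$. Applying \eqref{proj} to $h$, we arrive at
$$N(v)\leq\big(\lambda^{-1/n}(1-n/K)^{-1/n}+C\ep\big)D^{1/n}+C_{\ep,K}.$$
If $\alpha<\lambda$, this gives \eqref{key} for large $K$ and small $\ep$.

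$(iv)$ A compact seminorm satisfies \eqref{W}. Otherwise there are $\ep>0$ and $u_k$ with $\|u_k\|=1$ and $N(u_k)\geq\ep+k\|u_k\|_{\BMO}$. Then $\|u_k\|_{\BMO}\to0$, so $u_k\rightharpoonup0$, a contradiction. Moreover, if $N$ is compact and $\lambda<\infty$, then $\lambda$ is attained. So for $\alpha\geq\lambda$ there is $u\in V\setminus\{0\}$ with $Q(u)\leq0$, whence $\Lambda_\alpha=+\infty$. Now $(iv)$ follows from $(i)$ and $(iii)$. \hfill$\Box$

\subsection{Blow-up analysis}

In both cases of Theorem \ref{T2}, $N$ is compact and admissible and $\alpha<\lambda$. Hence \eqref{key} holds and $0<F^*<+\infty$. Take $u_k\in V$ with $Q(u_k)\leq1$ and $F(u_k)\to F^*$. We may assume that $u_k\to u_0$ weakly and almost everywhere. Then $u_0\in V$, and $Q(u_0)\leq1$ by compactness. Put $d_k(s)=s-u_k^\#(s)^{n'}$.

\medskip
{\it Case 1.} $\inf\{d_k(s):k\geq S,\ s\geq S\}\to+\infty$ as $S\to+\infty$.

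By \eqref{s3} with $a=\gamma/2$, we have $\sup_{k\geq S}\int_S^\infty e^{-\gamma d_k}ds\to0$. By \eqref{PS}, the functions $e^{\gamma|u_k|^{n'}}$ are uniformly $\mu$-integrable. Vitali's theorem gives $F(u_0)=F^*$. Then $Q(u_0)=1$, for otherwise a multiple of $u_0$ would do better.

\medskip
{\it Case 2.} Along a subsequence there are $s_k\to+\infty$ with $d_k(s_k)\leq C$.

We shall show that this case does not occur. By \eqref{s1} and Lemma \ref{stab}, for suitable signs,
$$v_k:=\pm s_k^{1/n}u_k=G_{s_k}+z_k,\qquad\|z_k\|\leq C,\qquad Q(v_k)\leq s_k.$$
We may assume that $z_k\rightharpoonup z$ in $W_0^{1,n}(\B)$. Since $G_{t_0}+z_k=v_k-M_{s_k}$ and $v_k\in V$, the limit satisfies
\begin{equation}\label{Z}
G_{t_0}+z\in W_0^{1,n}(\Omega),\qquad\int_\Omega(G+z)\psi_i\,dx=0,\quad1\leq i\leq m.
\end{equation}
The numbers $N(v_k)$ are bounded, and $z_k-z\rightharpoonup0$ in $W_0^{1,n}(\Omega)$. So we may also assume that
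\begin{equation}\label{l}
l:=\lim_{k\to\infty}N(v_k)=\lim_{k\to\infty}N(G_{s_k}+z)
\end{equation}
exists. For $v\in W_0^{1,n}(\B)$ define
$$J(v)=e^{-b\|v\|^n}\int_\B e^{nb|v|}d\mu.$$

\begin{lemma}\label{lin}
In Case 2, $F^*\leq e^{b\alpha l^n}\liminf_{k\to\infty}J(v_k)$.
\end{lemma}

\begin{proof}
Fix $S$, and split
$$F(u_k)=\gamma\mu_0\int_0^\infty\big(e^{\gamma(u_k^\#)^{n'}}-1\big)e^{-\gamma s}ds$$
into three parts. Since $u_k\to0$ in $L^1(\mu)$, we have $u_k^\#(S)\to0$. So $[0,S]$ contributes $o(1)$.

If $s\geq S$ and $|s-s_k|\geq S$, then $d_k(s)\geq cS-C$ for large $k$, by \eqref{s4}. By \eqref{s3}, these values of $s$ contribute at most $Ce^{-cS}$.

Finally let $|s-s_k|\leq S$. The bound $|d_k(s_k)|\leq C$ gives $v_k^\#(s_k)=s_k+O(1)$. Then \eqref{D1} gives $|v_k^\#(s)-s_k|\leq C_S$. Hence, uniformly on this interval,
$$\gamma(u_k^\#)^{n'}=\gamma s_k(v_k^\#/s_k)^{n'}=nbv_k^\#-bs_k+o(1)\leq nbv_k^\#-bQ(v_k)+o(1).$$
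This part is therefore at most $e^{b\alpha N(v_k)^n+o(1)}J(v_k)$. Let $k\to\infty$ and then $S\to\infty$.
\end{proof}

\subsection{An upper bound}

Let $H=1+\frac12+\cdots+\frac1{n-1}$. Carleson and Chang \cite[Lemma 1]{CC} proved that, for $a>0$ and $f$ with $f(0)=0$, $f'\in L^n(0,\infty)$,
\begin{equation}\label{CC}
\int_0^\infty e^{af(\tau)-\tau}d\tau\leq\exp\Big(H+\frac{a^n}n\Big(\frac{n-1}n\Big)^{n-1}\int_0^\infty|f'|^nd\tau\Big).
\end{equation}
Taking $f(\tau)=v^\#(\tau/\gamma)$ and $a=nb$, we get
\begin{equation}\label{On}
J(v)\leq\mu_0e^H,\qquad\forall v\in W_0^{1,n}(\B).
\end{equation}

Write $R(z;E)=\int_E\cB(\nabla G,\nabla z)dx$ and $R(z)=R(z;\B)$. Fix $\chi\in C_0^\infty(\B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\B$. For small $\delta$ put $\chi_\delta(x)=\chi(x/\delta)$ and $\A_\delta=\B_{2\delta}\setminus\B_\delta$. Let $a$ be the mean of $z$ on $\A_\delta$, and let $\tilde z$ be either $\chi_\delta(z-a)$ or $z-\chi_\delta(z-a)$. On $\A_\delta$ we have $|\nabla G|\asymp1/\delta$. So \eqref{Breg}, Poincar\'e's inequality in $L^2$ and in $L^n$, and H\"older's inequality give
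\begin{equation}\label{cut}
R(\tilde z;\A_\delta)\leq CR(z;\A_\delta)\leq C\big(\|\nabla z\|_{L^n(\A_\delta)}^2+\|\nabla z\|_{L^n(\A_\delta)}^n\big),
\end{equation}
with $C$ independent of $\delta$ and $z$.

\begin{proposition}\label{upper}
In Case 2, $R(z)<+\infty$ and
\begin{equation}\label{ub}
F^*\leq\mu_0\exp\big(H+b\alpha l^n-bR(z)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta=2^{-j}$ be small. We may assume that $\ep_j=\lim_k\int_{\A_\delta}|\nabla z_k|^ndx$ exists for every $j$. Then $\sum\ep_j<\infty$. Let $a_k$ be the mean of $z_k$ on $\A_\delta$, and put
$$\tilde z_k=\chi_\delta(z_k-a_k),\qquad\tilde v_k=G_{s_k}+\tilde z_k.$$
Then $v_k=\tilde v_k+a_k$ on $\B_\delta$. For large $k$, \eqref{expand} gives
$$\|v_k\|^n=\|\tilde v_k\|^n+na_k+R(z_k;\B\setminus\B_\delta)-R(\tilde z_k;\A_\delta).$$
Outside $\B_\delta$, and also where $v_k<0$, we have $|v_k|\leq|z_k|+C_\delta$. By \eqref{On}, $e^{nb|z_k|}$ is bounded in $L^1(\mu)$. Since $\|v_k\|\to\infty$, it follows that
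\begin{align*}
J(v_k)&\leq e^{-b\|v_k\|^n}\int_{\B_\delta}e^{nbv_k}d\mu+o(1)\\
&\leq J(\tilde v_k)\exp\big(bR(\tilde z_k;\A_\delta)-bR(z_k;\B\setminus\B_\delta)\big)+o(1).
\end{align*}
The functional $R(\cdot\,;\B\setminus\B_\delta)$ is convex and continuous, hence weakly lower semicontinuous. Lemma \ref{lin}, \eqref{On} and \eqref{cut} now give
$$F^*\leq\mu_0\exp\big(H+b\alpha l^n+C(\ep_j^{2/n}+\ep_j)-bR(z;\B\setminus\B_\delta)\big).$$
Let $j\to\infty$ and recall that $F^*>0$.
\end{proof}

\subsection{Test functions}

We first compute with the standard bubble. For $t>0$ put
\begin{equation}\label{bub}
y(s)=\frac1{1+e^{b(s-t)}},\qquad y_0=y(0),\qquad W(s)=\int_0^sy=t+\frac1b\log\frac{1-y(s)}{y_0}.
\end{equation}
Since $y'=-by(1-y)$ and $e^{bs}y=e^{bt}(1-y)$, we have
\begin{equation}\label{dens}
\gamma e^{nbW-\gamma s}=-e^{bt}y_0^{-n}(y^{n-1})'.
\end{equation}
Consequently
\begin{equation}\label{bub2}
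\gamma\int_0^\infty e^{nbW-\gamma s}ds=\frac{e^{bt}}{y_0},\qquad b\int_0^\infty y^nds=\int_0^{y_0}\frac{y^{n-1}}{1-y}dy=bt-H+O(e^{-bt}).
\end{equation}

\begin{proposition}\label{test}
Let $N$ be a continuous seminorm satisfying \eqref{rate}, and let $\alpha<\lambda$. Let $z\in W_0^{1,n}(\B)$ satisfy \eqref{Z} and $R(z)<+\infty$. Then $l_z=\lim_{s\to\infty}N(G_s+z)$ exists, and
$$F^*>\mu_0\exp\big(H+b\alpha l_z^n-bR(z)\big).$$
\end{proposition}

\begin{proof}
By \eqref{rate} and monotonicity, $\omega(r)\to0$. Since $N(G_{s'}-G_s)\leq C\omega(r_s)$ for $s'>s\geq t_0$, the limit exists and
\begin{equation}\label{lz}
|N(G_s+z)-l_z|\leq C\omega(r_s).
\end{equation}
Below, $t\to\infty$ along a sequence on which $\omega(r_t)=o(1/t)$.

The shell $\{t\leq G\leq2t\}$ contains at least $ct$ disjoint annuli $\A_\delta$. Since $R(z;\B_{r_t})\to0$, one of them has $R(z;\A_\delta)=o(1/t)$. Let $a$ be the mean of $z$ on it, and put $\tilde z=z-\chi_\delta(z-a)$. Then $\tilde z=a$ on $\B_{r_{2t}}$, and $z-\tilde z\in W_0^{1,n}(\B_{r_t})$. Using Poincar\'e's inequality and \eqref{cut}, we also have
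$$|a|\leq Ct^{1/n'},\qquad\|z-\tilde z\|\leq C,\qquad R(\tilde z)\leq R(z)+o(1/t).$$
Define
$$v_0=G_{2t}+\tilde z+W((G-2t)^+)\in W_0^{1,n}(\Omega),\qquad v=Pv_0\in V.$$
The difference $v_0-(G+z)$ vanishes outside $\B_{r_t}$ and is bounded by $G+|z|+|a|$. By \eqref{Z} and H\"older's inequality, $\int v_0\psi_i\,dx=O(e^{-ct})$. Thus $\|v-v_0\|=O(e^{-ct})$. Note also that $v=v_0$ on $\B_{r_{t_0}}$.

To estimate the remainder, observe that
$$W((G-2t)^+)=\int_0^\infty(G_{2t+s}-G_{2t})(-y'(s))ds,$$
the integral converging in $W_0^{1,n}(\Omega)$. Hence this function, like $z-\tilde z$, has seminorm $O(\omega(r_t))$. With \eqref{lz} we get
$$N(v)=l_z+o(1/t).$$
By \eqref{expand} and \eqref{bub2},
$$b\|v\|^n=3bt+nba+bR(\tilde z)-H+O(e^{-ct}),\qquad\int_{\B_{r_{2t}}}e^{nbv}d\mu=\frac{\mu_0}{y_0}e^{3bt+nba}.$$
Put $q=Q(v)$ and $Y=\mu_0\exp(H+b\alpha l_z^n-bR(z))$. Then $q=3t+o(t)$ and
\begin{equation}\label{Y}
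e^{-bq}\int_{\B_{r_{2t}}}e^{nbv}d\mu\geq Y(1-o(1/t)).
\end{equation}

It remains to gain a term of order $1/t$. The function $u=v/q^{1/n}$ has $Q(u)=1$. On $\B_{r_{2t}}$ we have $0\leq v\leq2q$ for large $t$. Since $x^{n'}\geq1+n'(x-1)+c(x-1)^2$ on $[0,2]$,
$$\gamma u^{n'}=\gamma q(v/q)^{n'}\geq nbv-bq+\frac cq(v-q)^2\quad\text{on }\B_{r_{2t}}.$$
Let $\nu$ be the probability measure on $\B_{r_{2t}}$ proportional to $e^{nbv}d\mu$. By \eqref{bub} and \eqref{dens}, $v$ differs there by a constant from $b^{-1}\log(1-y)$, and under $\nu$ the variable $y$ has density proportional to $y^{n-2}$ on $(0,y_0)$. As $y_0\to1$, the variance of $v$ tends to a positive number. Hence $\int(v-q)^2d\nu\geq c$. Combining this with \eqref{Y}, we conclude that
$$F(u)\geq Y(1-o(1/t))(1+c/t)-\mu_0e^{-2\gamma t}>Y$$
for large $t$ in our sequence.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T2}}

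For exponents smaller than $\gamma$, Theorem \ref{T1} gives uniform integrability, and we conclude as in Case 1. For the exponent $\gamma$ we must exclude Case 2.

$(i)$ By \eqref{l} we have $l=l_z$, so Proposition \ref{test} contradicts Proposition \ref{upper}.

$(ii)$ The norm of $\exp L$ is compact and admissible, but does not satisfy \eqref{rate}. We replace it by a smaller seminorm which does. We may take $u_k\geq0$, so that $G+z$ does not change sign. Since $e^{\alpha_n|z|}$ is integrable and $e^{\alpha_nG}=|x|^{-n}$ is not, $G+z\geq0$.

Put $\hat z=\max\{z,-t_0\}$ and $g=G+\hat z\geq G+z$. Then $R(\hat z)\leq R(z)$. Moreover $\hat z$ satisfies \eqref{Z}, because $m=0$ and $G_{t_0}+\hat z=\max\{G_{t_0}+z,\,G_{t_0}-t_0\}$ with $G_{t_0}-t_0\leq0$.

The function $e^{ag}$ is integrable for $a<\alpha_n$, by H\"older's inequality. It is not integrable for $a=\alpha_n$, since $g\geq G-t_0$. So there is $\hat l>1/\alpha_n$ such that $\rho=e^{g/\hat l}$ has $\int_\Omega\rho\,dx=2|\Omega|$, and $\rho\in L^p(\Omega)$ for some $p>1$. Since $|G_s+z|\leq\max\{g,|z|\}$, dominated convergence gives, for $l'>\hat l$,
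$$\lim_{s\to\infty}\int_\Omega e^{|G_s+z|/l'}dx=\int_\Omega e^{(G+z)/l'}dx<2|\Omega|.$$
By \eqref{l}, $l\leq\hat l$.

If $N(u)\leq1$, integrating $e^{|u|}\geq\rho(1+|u|-g/\hat l)$ over $\Omega$ gives $\hat l\int_\Omega\rho|u|dx\leq\int_\Omega\rho g\,dx$. Therefore
$$N_0(u):=\hat l\,\frac{\int_\Omega\rho|u|dx}{\int_\Omega\rho g\,dx}\leq N(u),\qquad\forall u\in W_0^{1,n}(\Omega).$$
The seminorm $N_0$ has $\omega(r)=O(r^c)$, and $N_0(G_s+\hat z)\to\hat l$. Since $\alpha\geq0$, replacing $N$ by $N_0$ does not increase $F^*$. Proposition \ref{test}, applied to $N_0$ and $\hat z$, gives
$$F^*>\mu_0\exp\big(H+b\alpha\hat l^n-bR(\hat z)\big)\geq\mu_0\exp\big(H+b\alpha l^n-bR(z)\big).$$
This contradicts \eqref{ub}. \hfill$\Box$

\section{Proof of Theorems \ref{T3} and \ref{T4}}

\subsection{Proof of Theorem \ref{T3}}

A cone $u=(r-|x-x_0|)^+$ has $\|\nabla u\|_{n,\infty}=\|\nabla u\|_n$. Its multiples show that the supremum is infinite for $\alpha\geq1$.

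Let $\alpha<1$. By dilation we may assume $|\Omega|=|\B|$. In this subsection we define $v^\#$ by $v^*=v^\#(G)$, and define $D(v,s)$ accordingly. The P\'olya-Szeg\H{o} inequality gives \eqref{D1}, so the proof of \eqref{s1}--\eqref{s3} is unchanged. By the Hardy-Littlewood inequality,
$$\int_\Omega e^{\gamma|u|^{n'}}d\mu\leq\int_\B e^{\gamma(u^*)^{n'}}d\mu=\gamma\mu_0\int_0^\infty e^{-\gamma d(s)}ds.$$
It thus suffices to prove \eqref{key} for $N(v)=\|\nabla v\|_{n,\infty}$, with constants depending only on $n$ and $\alpha$.

We use the coarea formula and the isoperimetric inequality in the manner of Talenti \cite{Ta}. Let $T=v^\#(s)$, and let $\varrho(\tau)$ be the radius of the ball $\{v^*>\tau\}$. Put $f(\tau)=\sigma^{-1/(n-1)}/\varrho(\tau)$ if $0<\tau<T$ and $|\{|v|=\tau\}|=0$, and $f(\tau)=0$ otherwise. Only countably many levels in $(0,T)$ are left out. The function $a=f(|v|)$ is equimeasurable with $f(v^*)$, and $f(v^*)\leq|\nabla G_s|$ almost everywhere. Hence
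$$\int_\Omega a^ndx\leq s,\qquad\|a\|_{n,\infty}\leq\|\nabla G\|_{n,\infty}=C(n).$$
Moreover,
$$\int_\Omega a^{n-1}|\nabla v|dx=\int_0^T\frac{{\rm Per}(\{|v|>\tau\})}{\sigma\varrho(\tau)^{n-1}}d\tau\geq T.$$
It follows that
$$D(v,s)\geq\int_\Omega\big(|\nabla v|^n+(n-1)a^n-na^{n-1}|\nabla v|\big)dx.$$
The integrand is nonnegative. On $\{|\nabla v|>Ka\}$ it is at least $(1-nK^{1-n})|\nabla v|^n$. Splitting $\nabla v$ according to this set, we get for large $K$
$$\|\nabla v\|_{n,\infty}\leq KC(n)+(1-nK^{1-n})^{-1/n}D(v,s)^{1/n}.$$
Choosing $K$ with $1-nK^{1-n}>\max\{\alpha,0\}$ gives \eqref{key}. \hfill$\Box$

\subsection{Proof of Theorem \ref{T4}}

{\it Step 1. Reduction to the half-line.} By the Hardy-Littlewood inequality, $N(u)$ is the supremum of $\int\tilde h|u|dx$ over all $\tilde h$ equimeasurable with $h$. So $N$ is a norm.

Let $\mathcal H$ be the space of functions $f$ on $[0,\infty)$ with $f(0)=0$ and $f'\in L^2$, with product $\langle f,g\rangle=\int f'g'$ and norm $\|\cdot\|$. Write $u^*=\gamma^{-1/2}f(\gamma G)$. Then
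$$\|f\|=\|u^*\|\leq\|u\|,\qquad\int_\B e^{\gamma u^2}d\mu\leq\int_\B e^{\gamma(u^*)^2}d\mu=\mu_0I(f),\qquad I(f):=\int_0^\infty e^{f^2-\tau}d\tau.$$
By Fubini's theorem, $N(u)=\langle f,\varphi\rangle$, where $\varphi(0)=0$ and $\varphi'(\gamma s)$ is a constant multiple of $\int_{\B_{r_s}}h\,dx$. Thus $\varphi$ is increasing, concave and bounded, and $\varphi\in\mathcal H$. After multiplying $h$ by a constant, $\varphi(\infty)=1$ and
$$1-\varphi(\gamma s)=c\int_{\B_{r_s}}h\log\frac{r_s}{|x|}dx.$$
If $u_k\rightharpoonup0$, then $u_k^*\rightharpoonup0$, so $N$ is compact. By concavity, $\int_\tau^\infty(\varphi')^2\leq(1-\varphi(\tau-1))^2$ for $\tau\geq1$. Hence for large $s$,
$$c(1-\varphi(\gamma s))\leq\omega(r_s)\leq C(1-\varphi(\gamma s-1)).$$
So $N$ is admissible, and \eqref{rate} is equivalent to \eqref{rateh}. If they hold, Theorem \ref{T2} applies. From now on we suppose that they fail, which means that
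\begin{equation}\label{slow}
1-\varphi(\tau)\geq\frac c{1+\tau},\qquad\forall\tau\geq0.
\end{equation}

We have $\lambda=\|\varphi\|^{-2}$. For $0<\alpha<\lambda$ put $A=\alpha/(1-\alpha/\lambda)$, so that $A\to\infty$ as $\alpha\to\lambda$. The form $Q(f)=\|f\|^2-\alpha\langle f,\varphi\rangle^2$ is positive definite on $\mathcal H$. Using $A=\alpha(1+A/\lambda)$, one checks that its reproducing kernel is
$$k(\tau,\tau')=\min\{\tau,\tau'\}+A\varphi(\tau)\varphi(\tau').$$
The number $\Lambda_\alpha/\mu_0$ is the supremum of $I(f)$ over nondecreasing $f$ with $Q(f)\leq1$. If $\Lambda_\alpha$ is attained, so is this supremum.

\medskip
{\it Step 2. A lower bound.} Take $W$ from \eqref{bub} with $b=1$, and put $v=W+A\varphi$. The identities \eqref{bub2} hold with $n=2$ and with $b$ and $\gamma$ replaced by $1$. As $t\to\infty$ we have $\langle W,\varphi\rangle\to1$, and therefore
$$Q(v)=t-1+A+o(1),\qquad\int_{t/2}^\infty e^{2v-\tau}d\tau=e^{t+2A+o(1)}.$$
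For $f=v/Q(v)^{1/2}$, use $f^2\geq2v-Q(v)$ on $(t/2,\infty)$ and $f^2\geq0$ elsewhere. This gives $\Lambda_\alpha/\mu_0\geq1+e^{1+A}$.

It now suffices to show that, for large $A$, there is no nondecreasing $f$ with
\begin{equation}\label{contra}
Q(f)\leq1,\qquad I(f)\geq1+e^{1+A}.
\end{equation}
Suppose that $f$ is such a function. All constants below are independent of $A$ and $f$.

\medskip
{\it Step 3. Concentration.} Write $f=f_0+a\sqrt A\,\varphi$ with $a\sqrt A=\alpha\langle f,\varphi\rangle$. Then
\begin{equation}\label{f0}
\|f_0\|^2+a^2=Q(f)\leq1.
\end{equation}
Integrating $|f_0'|$, we find a nondecreasing $w$ with $\|w\|=1$ and $|f_0|\leq\|f_0\|w$. By the Cauchy-Schwarz inequality, $f^2\leq w^2+A\varphi^2$. Thus
$$\delta(\tau):=k(\tau,\tau)-f(\tau)^2\geq\tau-w(\tau)^2\geq0.$$
Proposition \ref{sum}, applied with $\alpha=0$ to $w(G)$, shows that \eqref{s2} and \eqref{s3} hold with $\delta$ in place of $d$.

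Now $I(f)=\int e^{A\varphi^2-\delta}d\tau\geq e^A$, while $\int e^{-\delta/2}d\tau\leq C$. So there is $L$ with $A(1-\varphi(L)^2)+\delta(L)/2\leq C$. By \eqref{slow},
\begin{equation}\label{L}
\delta(L)\leq C,\qquad A\leq C(1+L).
\end{equation}
In particular $L$ is large. Then \eqref{s2} gives
\begin{equation}\label{del}
\delta(\tau)\geq c\tau-C\quad(\tau\leq L/2),\qquad\delta(\tau)\geq c|\tau-L|-C\quad(\tau\geq L/2).
\end{equation}
Put $T=f(L)$. By \eqref{L}, $T^2\leq k(L,L)\asymp L$. The function $r=f-Tk(\cdot,L)/k(L,L)$ has $Q(r)\leq\delta(L)/k(L,L)\leq C/L$. By the reproducing property,
$$|r(\tau)-r(\tau')|^2\leq\frac CL\big(|\tau-\tau'|+A|\varphi(\tau)-\varphi(\tau')|^2\big).$$
Adding the increment of $Tk(\cdot,L)/k(L,L)$, we get
$$|f(\tau)-f(\tau')|\leq CL^{-1/2}\big(1+|\tau-\tau'|+A|\varphi(\tau)-\varphi(\tau')|\big).$$
By concavity, $A\varphi'\leq2A/L\leq C$ on $[L/2,\infty)$. Taking $\tau'=0$ and $\tau'=L$, we obtain
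\begin{equation}\label{osc}
f(\tau)^2\leq\frac CL(1+\tau+A)^2\quad(\tau\geq0),\qquad(f(\tau)-T)^2\leq\frac CL(1+|\tau-L|)^2\quad(\tau\geq L/2).
\end{equation}

\medskip
{\it Step 4. Linearization.} By \eqref{slow}, \eqref{del} and \eqref{osc},
$$\int_0^{L/2}(e^{f^2}-1)e^{-\tau}d\tau\leq\int_0^{L/2}f^2e^{A\varphi^2-\delta}d\tau\leq\frac{Ce^A}L\int_0^\infty(1+\tau+A)^2e^{-\frac{cA}{1+\tau}-c\tau}d\tau\leq\frac{Ce^A}L.$$
In the last step we used $A^2e^{-cA/(1+\tau)}\leq C(1+\tau)^2$. Let $Y=\int_{L/2}^\infty e^{2Tf-T^2-\tau}d\tau$. Since $2Tf-T^2=f^2-(f-T)^2$,
$$\int_{L/2}^\infty e^{f^2-\tau}d\tau-Y\leq e^A\int_{L/2}^\infty(f-T)^2e^{-\delta}d\tau\leq\frac{Ce^A}L.$$
With \eqref{contra}, these two estimates give
\begin{equation}\label{Ylow}
Y\geq e^{1+A}(1-C/L)\geq e^A.
\end{equation}

\medskip
{\it Step 5. The contradiction.} Let $\nu$ be the probability measure $Y^{-1}e^{2Tf-T^2-\tau}d\tau$ on $[L/2,\infty)$. By \eqref{Ylow} its density is at most $e^{-\delta}$, so $\int\tau\,d\nu\leq L+C$ by \eqref{del}. Concavity and \eqref{slow} give
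$$\bar\varphi:=\int\varphi\,d\nu\leq\varphi(L+C)\leq1-c/L.$$
Apply \eqref{CC} to $Tf_0$, and then use \eqref{f0} and Jensen's inequality:
$$e\geq e^{-T^2\|f_0\|^2}\int_{L/2}^\infty e^{2Tf_0-\tau}d\tau\geq Ye^{T^2a^2}\int e^{-2Ta\sqrt A\,\varphi}d\nu\geq Ye^{T^2a^2-2Ta\sqrt A\,\bar\varphi}\geq Ye^{-A\bar\varphi^2}.$$
Hence $Y\leq e^{1+A-cA/L}$. Comparing with \eqref{Ylow}, we find $1-e^{-cA/L}\leq C/L$. Since $A/L\leq C$, this forces $A\leq C$. So \eqref{contra} is impossible for $\alpha$ close to $\lambda$, and $\Lambda_\alpha$ is not attained. It is finite by Theorem \ref{T1}. \hfill$\Box$

\end{document}
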